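\documentclass[pra,aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\dd}{{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Delta-kick cooling of many-body wavefunctions without self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theory of delta-kick cooling to interacting gases whose expansion is not self-similar. Consider $N$ bosons on a line with a contact repulsion of any strength, in any initial state of rms size $\Delta x_0$. We prove that one harmonic kick after an expansion time $t$ leaves a velocity dispersion, interaction energy included, of at most $[\Delta x_0+(N+3/2)|a_{\rm 1D}|/\sqrt3]/t$, where $a_{\rm 1D}$ is the scattering length. Mean-field theory gives only $t^{-1/2}$. The coefficient $1/\sqrt3$ is optimal. A second bound, adapted to weak coupling, shows that for a trapped ground state larger than $|a_{\rm 1D}|$ the harmonic kick is optimal at long times among all phase imprints, up to a constant and the square root of a logarithm. We also treat lenses of finite duration, refocusing, and non-integrable interactions.
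\end{abstract}

\maketitle

A short pulse of a harmonic potential can bring an expanding cloud almost to rest \cite{Chu,Ammann}. This technique, delta-kick cooling, now yields expansion energies of a few tens of picokelvin \cite{Kovachy,Deppner}. For an ideal gas of initial size $\Delta x_0$, a kick at time $t$ leaves a velocity dispersion $\Delta x_0/t$. In an interacting gas the kick does not remove the interaction energy, which later turns into motion.

Condon, Fortun, Billy and Gu\'ery-Odelin \cite{Condon} quantified this effect for self-similar dynamics. For a one-dimensional Thomas-Fermi condensate dilated by a factor $\alpha\propto t$, their asymptotic dispersion falls as $\alpha^{-1/2}$. Exact protocols were later given for scale-invariant systems \cite{Dupays1}, in particular the Tonks-Girardeau gas \cite{Dupays2}, with finite coupling left as a possible extension. The difficulty is that the Lieb-Liniger gas \cite{LL} does not expand self-similarly, since it becomes strongly correlated as it dilutes \cite{Ohberg,Pedri,Campbell}. A stationary phase analysis at fixed $N$ shows that its interaction energy eventually decays as $t^{-3}$ \cite{Jukic}. This suggests that the mean-field law is too pessimistic, but gives no bound on the cooling at finite time or large $N$.

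Here we obtain such bounds from the $N$-body Schr\"odinger equation, without approximation. The main ones are Eqs.~(\ref{main}) and (\ref{weak}). They establish a $1/t$ law for every $N$, coupling, initial state and time. Equation~(\ref{twosided}) compares it with the best that any kick can do.

Section~\ref{S1} sets up the virial identities. The first bound is derived in Sec.~\ref{S2} and applied to refocusing in Sec.~\ref{S3}. Section~\ref{S4} uses the Bethe ansatz to show that this bound is sharp and to refine it at weak coupling. Section~\ref{S5} compares the result with mean-field theory and with arbitrary kicks, and Sec.~\ref{S6} deals with other pair potentials.

\section{Virial identities for non-self-similar systems}
\label{S1}

We set $\hbar=m=1$ and consider $N\ge2$ bosons with
\begin{equation}
H=\frac12\sum_jp_j^2+\sum_{i<j}V(x_{ij}),\qquad x_{ij}=x_i-x_j .
\end{equation}
Until Sec.~\ref{S6}, $V(r)=g\delta(r)$ with $g>0$, and $\ell=2/g=|a_{\rm 1D}|$. The symbols $x$ and $p$ denote $N$-component vectors, and the origin is the center of the lens. Let $E=\av H$, let $U$ be the mean interaction energy, and let $I=\av{x^2}/2$. We define
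$$
\Delta x^2=2I/N,\qquad \Delta v^2=2E/N .
$$
The only assumption on the initial state is that $\Delta x_0$ and $\Delta v_0$ are finite. We write the proofs for pure states; they apply equally to statistical mixtures.

We call $\Delta v_+$ the value of $\Delta v$ after the kick. As $E$ is then conserved and $U\ge0$, the rms velocity stays below $\Delta v_+$ at all later times. It is the quantity denoted $(\Delta v)(\infty)$ in Ref.~\cite{Condon}.

During free expansion $\dot I={\rm Re}\av{x\cdot p}$, and the virial theorem reads
\begin{equation}
\ddot I=2E-W,\qquad W=\sum_{i<j}\av{2V(x_{ij})+x_{ij}V'(x_{ij})} .
\label{virial}
\end{equation}
Scale invariance means $W=0$. For the contact potential $W=U$, because $r\delta'(r)=-\delta(r)$. Here and below, identities containing $\delta'$ are obtained as limits for smooth even potentials tending to $g\delta$. The wavefunctions then converge in the Sobolev norm $H^1$, which controls their values at contact.

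A kick of strength $\kappa$ multiplies $\psi$ by $e^{-i\kappa x^2/2}$ and changes the energy to
\begin{equation}
E_+(\kappa)=E-\kappa\dot I+\kappa^2I .
\label{kick}
\end{equation}
Unless stated otherwise we choose $\kappa=1/t$, which requires no knowledge of $N$, $g$ or the state. Then
\begin{equation}
P(t)\equiv t^2E_+=\frac N2(t\Delta v_+)^2=\frac12\|(x-tp)\psi\|^2+t^2U ,
\label{P}
\end{equation}
and Eq.~(\ref{virial}) gives the pseudo-conformal law \cite{GV}
\begin{equation}
P(t)=I_0+\int_0^t sW(s)\,\dd s .
\label{pc}
\end{equation}
A $1/t$ cooling law is therefore equivalent to a bound on $\int_0^\infty sU\,\dd s$.

\section{Compression in momentum space}
\label{S2}

We look for an observable that grows only linearly with distance and whose second time derivative exceeds $U$. The use of convex pair functions in repulsive systems goes back to Lavine \cite{Lavine} and underlies many-body Morawetz estimates \cite{GM}. The new ingredient is a function matched to the zero-energy scattering solution $|r|+\ell$:
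\begin{equation}
\Phi=\sum_{i<j}\varphi(x_{ij}),\qquad
\varphi(r)=\frac\ell2\,\frac{r^2}{|r|+\ell},\qquad
w(r)\equiv\varphi''(r)=\frac{\ell^3}{(|r|+\ell)^3}.
\label{phi}
\end{equation}
Put $F=\nabla\Phi$, so that $F_i=\sum_{l\ne i}\varphi'(x_{il})$, and $\partial_{ij}=(\partial_i-\partial_j)/2$. Commuting with $H$ gives $\dd\av\Phi/\dd t={\rm Re}\av{F\cdot p}$ and
\begin{equation}
\frac{\dd^2\av\Phi}{\dd t^2}=\sum_{i<j}\int\Big[4w(x_{ij})|\partial_{ij}\psi|^2-w''(x_{ij})|\psi|^2-(F_i-F_j)V'(x_{ij})|\psi|^2\Big]\dd x .
\label{mor}
\end{equation}

The first two terms can be completed to a square. With $\eta(r)={\rm sgn}(r)/(|r|+\ell)$ one has $w\eta=-w'/3$ and $w''=12w\eta^2-(6/\ell)\delta$. One integration by parts then yields, for any function $f(r)$,
\begin{equation}
\int\big(4w|f'|^2-w''|f|^2\big)\dd r=4\int w|f'-\eta f|^2\dd r-\frac2\ell|f(0)|^2 .
\label{square}
\end{equation}
In the third term,
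\begin{equation}
F_i-F_j=2\varphi'(x_{ij})+\sum_{l\ne i,j}\big[\varphi'(x_{il})-\varphi'(x_{jl})\big]
\label{FF}
\end{equation}
vanishes at $x_{ij}=0$, with slope $2+\sum_{l\ne i,j}w(x_{il})$. For $V=g\delta$ the constant $2$ contributes $2U$, while the last term of Eq.~(\ref{square}) contributes $-U$. We arrive at the exact identity
\begin{equation}
\frac{\dd^2\av\Phi}{\dd t^2}=U+4\sum_{i<j}\int w(x_{ij})\big|[\partial_{ij}-\eta(x_{ij})]\psi\big|^2\dd x
+g\sum_{i<j}\sum_{l\ne i,j}\av{\delta(x_{ij})w(x_{il})}\;\ge\;U .
\label{key}
\end{equation}

To use it we need the size of $\Phi$. Define
$$
\rho_j=j-\frac{N+1}2,\qquad \lambda=\frac{\ell|\rho|}{\sqrt N}=\ell\sqrt{\frac{N^2-1}{12}},\qquad c_N=\frac{\ell^2N(N-1)}4 .
$$
For any vector $u$ one has $\sum_{i<j}|u_i-u_j|=2\rho\cdot u^\uparrow\le2|\rho||u|$, where $u^\uparrow$ is $u$ in increasing order. Since $|\varphi'|\le\ell/2$, this gives $F\cdot u=\sum_{i<j}\varphi'(x_{ij})(u_i-u_j)\le\ell|\rho||u|$. Also $\Phi(0)=0$ and $r\varphi'-\varphi=\ell^2r^2/[2(|r|+\ell)^2]$. Hence
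\begin{equation}
|F|\le\sqrt N\lambda,\qquad 0\le\Phi\le\sqrt N\lambda|x|,\qquad 0\le x\cdot F-\Phi\le c_N .
\label{size}
\end{equation}

We insert Eq.~(\ref{key}) in Eq.~(\ref{pc}), integrate by parts, and apply the Cauchy-Schwarz inequality together with Eq.~(\ref{P}):
\begin{align}
P(t)-I_0&\le t\frac{\dd\av\Phi}{\dd t}-\av\Phi_t+\av\Phi_0\nonumber\\
&={\rm Re}\av{F\cdot(tp-x)}_t+\av{x\cdot F-\Phi}_t+\av\Phi_0\nonumber\\
&\le\lambda\sqrt{2NP(t)}+c_N+N\lambda\Delta x_0 .
\label{closed}
\end{align}
Time has dropped out of this quadratic inequality for $\sqrt P$. Solving it, and using $P\ge I_0$, we find for all $t>0$
\begin{equation}
\boxed{\;\Delta x_0\le t\,\Delta v_+\le\lambda+\sqrt{(\Delta x_0+\lambda)^2+\frac{N-1}2\ell^2}\;\le\;\Delta x_0+\frac{(N+3/2)\,\ell}{\sqrt3}.\;}
\label{main}
\end{equation}
The last step uses $\lambda^2+(N-1)\ell^2/2\le\ell^2(N+3)^2/12$. The gas thus cools like an ideal gas released from a larger source. For $\ell\to0$ the bounds merge and give the Tonks-Girardeau value. Neither integrability nor Bose symmetry was used, so Eq.~(\ref{main}) also holds for multicomponent bosons or fermions with equal masses and a common $g$.

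The lens need not be sudden. Add any attractive potential $\Omega^2(t)x^2/2$, and let $z$ be the ray defined by $\ddot z=-\Omega^2z$, $z(0)=0$, $\dot z(0)=1$. Suppose that the lens collimates this ray at time $T$ without an intermediate focus. Then $\dot z(T)=0$ and $0\le\dot z\le1$. The quantity $P=z^2\av H-z\dot z\dot I+\dot z^2I$ obeys $\dot P=z\dot zU\le zU$. The lens adds $-\Omega^2\av{x\cdot F}$ to Eq.~(\ref{key}), so
$$
\frac{\dd}{\dd t}\Big(z\frac{\dd\av\Phi}{\dd t}-\dot z\av\Phi\Big)\ge zU-\Omega^2z\av{x\cdot F-\Phi}\ge zU+c_N\ddot z .
$$
Integration from $0$ to $T$ reproduces the last line of Eq.~(\ref{closed}). Equation~(\ref{main}) therefore holds for every such pulse shape, with $t$ replaced by $z(T)$.

\section{Compression in position space}
\label{S3}

In self-similar dynamics, a kick twice as strong as the collimating one reverses the expansion \cite{Condon}. Refocusing survives at finite coupling. Apply at time $t$ the strength $\kappa=1/t+1/t'$. With $s$ the time elapsed since the kick and $E_+$ the new energy, set
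$$
P'(s)=I+(t'-s)\dot I+(t'-s)^2E_+ .
$$
By Eq.~(\ref{virial}), $\dd P'/\dd s=-(t'-s)U\le0$ for $s\le t'$. The kick turns $x+t'p$ into $t'(p-x/t)$, so $P'(0)=(t'/t)^2P(t)$. As $P'(t')$ is the value of $I$ at time $t+t'$, we obtain
\begin{equation}
\Delta x(t+t')\le\frac{t'}t\Big[\Delta x_0+\frac{(N+3/2)\ell}{\sqrt3}\Big].
\end{equation}
For $t'=t$ the cloud returns to a size that is bounded independently of how far it had expanded.

\section{Sharpness and the weak coupling regime}
\label{S4}

We now use the completeness of the Bethe eigenfunctions for $g>0$ \cite{Gaudin,HO}. Normalize $\psi$ on the sector $\mathcal S=\{x_1<\dots<x_N\}$. There,
\begin{equation}
\psi(x,t)=\int_{\mathbb R^N}\frac{\dd k}{(2\pi)^{N/2}}\,b(k)\,e^{i\theta(k)+ik\cdot x-ik^2t/2},\qquad
\theta=\sum_{j<l}\arctan\frac{k_l-k_j}g ,
\label{bethe}
\end{equation}
where $b$ is antisymmetric in the rapidities $k_j$ and the map $b\mapsto\psi$ is unitary on $L^2(\mathcal S)$. Norms and averages involving $b$ are taken over $k\in\mathcal S$.

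Call $b$ regular if it is smooth and has compact support away from the planes $k_j=k_l$. Equation~(\ref{bethe}) is then a sum of $N!$ free wave packets, one for each ordering of $k$. By non-stationary phase, only the increasing ordering occupies $\mathcal S$ as $t\to+\infty$, and only the decreasing one as $t\to-\infty$. The packet stays at a distance proportional to $|t|$ from the boundary, and all errors decay faster than any power of $t$. Reversing the order of $k$ changes the sign of $\theta$. The positions therefore act on $b$ as
\begin{equation}
i\nabla_k\mp\nabla\theta+tk\qquad(t\to\pm\infty),
\label{asym}
\end{equation}
with the particle labels reversed for $t\to-\infty$.

This shows that Eq.~(\ref{main}) is sharp. Take the wavefunction at time $-\tau$ as the initial state. For large $\tau$,
$$
\sqrt N\Delta x_0=\|(i\nabla+\nabla\theta-\tau k)b\|+o(1),\qquad
\sqrt N\lim_{t\to\infty}t\Delta v_+=\|(i\nabla-\nabla\theta-\tau k)b\| .
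$$
The difference tends to $2\av{k\cdot\nabla\theta}/\av{k^2}^{1/2}$. Let $b$ concentrate at $k=\epsilon\rho$, and then let $\epsilon\to0$. Since $\sum_{j<l}(l-j)=2|\rho|^2$, the difference tends to $2\ell|\rho|$. Thus $t\Delta v_+-\Delta x_0$ comes arbitrarily close to $2\lambda=\ell\sqrt{(N^2-1)/3}$. For every $N$, this is the excess allowed by the first upper bound in Eq.~(\ref{main}) at large $\Delta x_0$.

A weakly interacting cloud has $\Delta x_0\ll N\ell$, and in that regime we can do better. Deep inside $\mathcal S$, $\Phi=\ell\rho\cdot x-c_N+o(1)$. For regular $b$, Eq.~(\ref{asym}) gives
$$
\av\Phi_t=\pm\ell\rho\cdot\av{i\nabla+tk}-\ell\av{\rho\cdot\nabla\theta}-c_N+o(1)\qquad(t\to\pm\infty).
$$
For a convex function $f$ with linear asymptotes, $\int|t|\ddot f\,\dd t$ equals $2f(0)$ minus the sum of the two intercepts. The term $\av{i\nabla}$ cancels in this sum, and Eq.~(\ref{key}) yields
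\begin{equation}
\int_{-\infty}^\infty|t|\,U\,\dd t\le2\av\Phi_0+2c_N+\ell^2\av Q,\qquad
Q=\sum_{j<l}\frac{l-j}{1+(k_l-k_j)^2/g^2}.
\label{sumrule}
\end{equation}

This inequality extends to all our states. Indeed $b$ is the antisymmetrized product of $e^{-i\theta}$ and the Fourier transform of $\psi1_{\mathcal S}$. As $\nabla\theta$ is bounded, a finite $\Delta x_0$ implies $b\in H^1(\mathbb R^N)$, and $b$ vanishes on the boundary of $\mathcal S$ by antisymmetry. It is thus a limit of regular functions in the norm $\|\nabla b\|+\|(1+|k|)b\|$. By Eq.~(\ref{bethe}) this norm controls $\|x\psi\|$ at $t=0$ and the energy. Since $Q$ is bounded, Fatou's lemma gives the claim.

It remains to bound $Q$. Let $M(k)$ be the largest number of rapidities in a closed interval of length $g$. Then $k_{j+m}-k_j\ge g\lfloor m/M\rfloor$, and grouping terms by $n=\lfloor m/M\rfloor$ gives
\begin{equation}
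Q\le NM^2\sum_{n=0}^{\lfloor N/M\rfloor}\frac{n+1}{1+n^2}\le NM^2\Big(3+\ln\frac{N^2}{M^2}\Big).
\label{QM}
\end{equation}
We shall prove that the rapidities of a small cloud cannot cluster:
\begin{equation}
\av{M^2}\le C\,(gN\Delta x_0+\ln^2N).
\label{cluster}
\end{equation}
From here on $C$ denotes absolute constants, which we do not optimize.

The tool is the diagonal element of the quantum monodromy matrix \cite{Thacker,Sklyanin,Gutkin}, taken at the spectral parameter $q-ig$ with $q$ real. For $x\in\mathcal S$ it reads
\begin{equation}
(A_q\psi)(x)=\sum_{n=0}^Ng^n\sum_{i_1<\dots<i_n}\int_{x_{i_1}}^{x_{i_2}}\!\dd s_1\cdots\int_{x_{i_n}}^{\infty}\!\dd s_n\,e^{-(g+iq)u}\,\psi(y).
\label{A}
\end{equation}
Here $y$ is the ordered configuration obtained by moving each $x_{i_m}$ to $s_m$, and $u=\sum_m(s_m-x_{i_m})$ is the total displacement. The result we borrow is that $A_q$ multiplies $b(k)$ by
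$$
a_q(k)=\prod_j\Big[1+\frac g{g+i(q-k_j)}\Big].
$$
Each factor has squared modulus at least $1$, and at least $5/2$ if $|q-k_j|\le g$. Keeping only the values of $q$ in the most populated interval, we get
\begin{equation}
\int|a_q-1|^2\dd q\ge g\big[(5/2)^{M/2}-1\big]^2\ge\frac g8\,(5/2)^M .
\label{low}
\end{equation}

We estimate the same integral in position space. For an ordered configuration of at most $N$ points, define
$$
Z(x)=\sum_{n\ge1}g^{n-1}\sum_{i_1<\dots<i_n}\;\prod_{m=1}^{n-1}(x_{i_{m+1}}-x_{i_m}).
$$
Suppose that $x^2\le2NR^2$ for some length $R$. Write $x_j=R\tan\beta_j$ and $\nu_j=1+x_j^2/R^2$, so that $\sum_j\nu_j\le3N$ and $x_l-x_j\le R(\beta_l-\beta_j)\sqrt{\nu_j\nu_l}$ for $j<l$. A product of $m$ successive angle differences is at most $(\pi/m)^m\le\pi^m/m!$. The sum of $\prod\nu_j$ over subsets of $m+1$ points is at most $(3N)^{m+1}/(m+1)!$. Therefore
\begin{equation}
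Z(x)\le3N\sum_{m\ge0}\frac{(3\pi gNR)^m}{(m!)^2}\le3Ne^{7\sqrt{gNR}}\equiv Z_* .
\end{equation}

Let $\psi_<$ be the part of $\psi$ in the ball $y^2\le NR^2$. Equation~(\ref{A}) has the form $[(A_q-1)\psi_<](x)=\int e^{-iqu}\psi_<(y)\,\dd\mu_x(y)$ with a positive measure $\mu_x$. We need two properties of this kernel.

First, the configurations interlace: $x_j\le y_j\le x_{j+1}$. If the integral is nonzero, then $\sum_{j\ge2}x_j^2\le2NR^2$. We bound the last integration in Eq.~(\ref{A}), and any integration starting at $x_1$, by $1/g$, and the others by their lengths. This shows that $\mu_x$ has mass at most $1+2Z(x_2,\dots,x_N)\le3Z_*$. The last displacement has the distribution $ge^{-g(s_n-x_{i_n})}\le g$, so the density of $u$ under $\mu_x$ is at most $3gZ_*$. The Plancherel theorem and the Cauchy-Schwarz inequality at fixed $u$ give
$$
\int\big|[(A_q-1)\psi_<](x)\big|^2\dd q\le6\pi gZ_*\int|\psi_<|^2\dd\mu_x .
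$$

Second, the transposed kernel is the mirror image of the original one, with the particles moved to the left. Its mass at $y$ is at most $Z(y)\le Z_*$. Integrating over $x$ and using Eq.~(\ref{low}), we obtain
\begin{equation}
\av{\psi_<|(5/2)^M|\psi_<}\le48\pi Z_*^2 .
\end{equation}

For a given $m>0$ choose $R=m^2/(42^2gN)$, so that $Z_*^2=9N^2e^{m/3}$. We apply Markov's inequality to $\psi_<$ and bound the rest of $\psi$ by its norm. Since $\ln(5/2)-1/3>1/2$,
$$
{\rm Prob}(M\ge m)\le CN^2e^{-m/2}+2\,{\rm Prob}\big(42^2g\sqrt N|x|>m^2\big).
$$
The first term may be replaced by $1$ whenever it is larger. Integration against $2m\,\dd m$, with $\av{|x|}\le\sqrt N\Delta x_0$, proves Eq.~(\ref{cluster}).

In particular $\av{M^2}\le CN(\Delta x_0+\ell)/\ell$. The right side of Eq.~(\ref{QM}) is concave and increasing in $M^2\le N^2$, so Jensen's inequality bounds $\av Q$. Combining this with Eqs.~(\ref{pc}), (\ref{size}) and (\ref{sumrule}), we conclude that for all states and times
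\begin{equation}
\boxed{\;(t\,\Delta v_+)^2\le\Delta x_0^2+C\,N\ell\,(\Delta x_0+\ell)\,\ln\Big(2+\frac{N\ell}{\Delta x_0+\ell}\Big).\;}
\label{weak}
\end{equation}
For $\ell\le\Delta x_0\ll N\ell$, the effective source size is reduced from $N\ell$ to $\sqrt{N\ell\Delta x_0}$, up to the logarithm.

\section{Comparison with mean-field theory and with arbitrary kicks}
\label{S5}

We first relate the law of Ref.~\cite{Condon} to the exact dynamics. Suppose that $\dot I(0)=0$ and put $\alpha=\Delta x(t)/\Delta x_0$. Minimizing Eq.~(\ref{kick}) over $\kappa$ leaves the energy $E_{\rm opt}=E-I_0\dot\alpha^2$, which is at least $U$. Equation~(\ref{virial}) becomes $2I_0\alpha\ddot\alpha=2E_{\rm opt}-U$. Hence $\alpha$ increases and $\dd\ln E_{\rm opt}/\dd\ln\alpha=-2+U/E_{\rm opt}$, which gives
\begin{equation}
\frac{\Delta v_0}\alpha\le\Delta v_{\rm opt}\le\frac{\Delta v_0}{\sqrt\alpha}.
\end{equation}
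The two sides are the ideal gas law and the leading Thomas-Fermi law of Ref.~\cite{Condon}. The latter is thus a worst case. Within Gross-Pitaevskii theory no kick can improve its exponent, because the interaction energy $(g/2)\int n^2\dd x$ is at least of order $gN^2/\Delta x(t)$. The $1/t$ law is due to correlations that mean-field theory omits.

Could a kick of another shape do much better? Any phase imprint, even one depending on all coordinates, preserves $\Delta x$. We therefore need an uncertainty relation. It follows from a comparison with hard rods of negative length, in the spirit of the energy bounds of Ref.~\cite{ARS}.

On $\mathcal S$ put $y=x+\ell\rho$ and $B=\nabla\ln\prod_{j<l}(y_l-y_j)$. The product is harmonic and homogeneous, so $\nabla\cdot B+B^2=0$ and $y\cdot B=N(N-1)/2$. Let $\int_j$ denote integration over the $N-1$ free coordinates on the face $x_j=x_{j+1}$. On that face
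$$
B_{j+1}-B_j=\frac2\ell-\sum_{l\ne j,j+1}\frac\ell{(y_{j+1}-y_l)(y_j-y_l)}\le g .
$$
Integration by parts gives
\begin{align*}
\|(\nabla-B)\psi\|^2&=\|\nabla\psi\|^2+\sum_j\int_j(B_{j+1}-B_j)|\psi|^2\le\|\nabla\psi\|^2+g\sum_j\int_j|\psi|^2=2E,\\
-{\rm Re}\int_{\mathcal S}\psi^*y\cdot(\nabla-B)\psi&=\frac{N^2}2+\frac\ell2\sum_j\int_j|\psi|^2\ge\frac{N^2}2 .
\end{align*}
The Cauchy-Schwarz inequality then yields $\Delta v\,(\Delta x+\lambda)\ge N/2$ for every state. Equation~(\ref{virial}) implies $\Delta x(t)\le\Delta x_0+t\Delta v_0$. Any phase imprint at time $t$ therefore leaves
\begin{equation}
\Delta v_+\ge\frac N{2(\Delta x_0+\lambda+t\Delta v_0)} .
\label{lower}
\end{equation}
The exponent of the $1/t$ law is thus optimal for every initial state.

For the ground state of a harmonic trap we can also compare prefactors. This state minimizes $\Delta v$ among states of the same $\Delta x$. A Tonks-Girardeau trial state and a product of Gaussians give, respectively,
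$$
\Delta v_0\le\frac N{2\Delta x_0},\qquad
\Delta v_0^2\le\frac1{4\Delta x_0^2}+\frac{g(N-1)}{2\sqrt\pi\,\Delta x_0}.
$$
Assume $\Delta x_0\ge\ell$, as is the case at large $N$ for any fixed value of the interaction parameter $\Delta x_0/(N\ell)$. The second bound is then at most $N/(\ell\Delta x_0)$, so
$$
\Big(\frac N{2\Delta v_0}\Big)^2\ge\max\Big(\Delta x_0^2,\frac{N\ell\Delta x_0}4\Big)\ge\frac{\Lambda^2}5,\qquad\Lambda^2\equiv\Delta x_0^2+N\ell\Delta x_0 .
$$
For $t\ge(\Delta x_0+\lambda)/\Delta v_0$, Eqs.~(\ref{weak}) and (\ref{lower}) now give
\begin{equation}
\frac\Lambda{5t}\;\le\;\inf_{\rm all\ imprints}\Delta v_+\;\le\;\Delta v_+\big|_{\kappa=1/t}\;\le\;C\,\frac\Lambda t\sqrt{\ln\Big(2+\frac{N\ell}{\Delta x_0}\Big)} .
\label{twosided}
\end{equation}
This holds uniformly in $N$, from the Thomas-Fermi to the Tonks-Girardeau regime. In the former, the condition on $t$ means that the mean particle spacing has grown to the order of $\ell$. In the latter, Eqs.~(\ref{main}) and (\ref{lower}) are more precise: as $t\to\infty$ the harmonic kick is optimal within a factor $1+(N+3/2)\ell/(\sqrt3\Delta x_0)$.

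\section{Non-integrable interactions}
\label{S6}

Let $V\ge0$ be smooth, even, non-increasing in $|r|$ and not identically zero, with $rV'$ bounded. Assume that $r^2V$ is non-increasing beyond some radius $R$, so that $2V+rV'\le0$ there. This allows finite-range potentials as well as repulsive dipolar and van der Waals tails. Enlarging $R$ if necessary, we have $G=\int_{-R}^R|rV'|\dd r>0$. We use Eq.~(\ref{phi}) with
$$
\ell=4L,\qquad L=\max(8/G,\,2R).
$$

By convexity, each term of Eq.~(\ref{FF}) has the sign of $x_{ij}$. Hence $-(F_i-F_j)V'\ge2|\varphi'V'|$. Regard $\psi$ as a function of $r=x_{ij}$, with the center of the pair and the other particles fixed, and write $\psi=(1+|r|/\ell)\chi$. For $|r|\le R$ we have $|\varphi'|\ge|r|/8$ and $|\chi|\le|\psi|\le2|\chi|$. By Eq.~(\ref{square}), the $r$ integral of this pair in Eq.~(\ref{mor}) is at least
$$
D-\frac2\ell|\chi(0)|^2,\qquad D=\int_{-R}^R\Big(2|\chi'|^2+\frac14|rV'||\chi|^2\Big)\dd r .
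$$
Let $\chi_*$ be the maximum of $|\chi|$ on $[-R,R]$. At every point of this interval, $\chi_*^2\le2|\chi(r)|^2+4R\int_{-R}^R|\chi'|^2$. Averaging with the weight $|rV'|/G$ gives $\chi_*^2\le LD$. The pair therefore contributes at least $\chi_*^2/(2L)$ to Eq.~(\ref{mor}), and at most $8\chi_*^2\int_{-R}^RV\dd r$ to $W$. It follows that
$$
W\le K\frac{\dd^2\av\Phi}{\dd t^2},\qquad K=16L\int_{-R}^RV\dd r .
$$
Equation~(\ref{closed}) now holds with its right side multiplied by $K$, and so
\begin{equation}
t\,\Delta v_+\le\Delta x_0+C_VN ,
\label{general}
\end{equation}
where $C_V$ depends only on the potential.

The inverse-square threshold cannot be lowered. If $V\ge c(1+|r|)^{-s}$ with $c>0$ and $0<s<2$, then the cloud expands at most linearly and Jensen's inequality keeps $U$ above a multiple of $t^{-s}$. No kick can then do better than $t^{-s/2}$.

Equation~(\ref{general}) also holds in three dimensions for radial potentials satisfying the same assumptions. There one takes Lavine's type of function, $\varphi=\sqrt{R^2+r^2}-R$. Its convexity makes the Hessian and force terms of Eq.~(\ref{mor}) nonnegative. The remaining term, $-\nabla^4\varphi=15R^4(R^2+r^2)^{-7/2}$, exceeds a positive multiple of $2V+rV'$. Finally $|\nabla\varphi|\le1$ and $0\le r\varphi'-\varphi\le R$ take the place of Eq.~(\ref{size}).

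To conclude, a single harmonic kick cools a repulsive gas as $1/t$ even when the expansion is not self-similar. For contact interactions we have found the optimal state-independent correction to the source size, and shown that other phase imprints gain little for a trapped ground state. We have not determined whether the logarithm in Eq.~(\ref{twosided}) is necessary, nor the best prefactor when $\Delta x_0<\ell$. Two-dimensional gases and the aberrations of real lenses are not covered by our upper bounds.

\end{document}
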